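\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Evolutes and non-resonant circles]{Evolutes and non-resonant circles for strong magnetic fields on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asselle and Benedetti showed that a magnetic system on a closed surface, unless it is resonant at zero speed, has an embedded circle near which slow particles are trapped forever and infinitely many of them move periodically. We give a short proof of this theorem. The Hamiltonian normal form is replaced by an identity for the evolute of a magnetic geodesic, and the circle is found by linearizing at a rest point. The only deep results used are the Moser twist theorem and the Poincar\'e--Birkhoff theorem.
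\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting}
Throughout the paper the surface $M$ is closed, connected and oriented, and all data are smooth. A Riemannian metric $g$ and a function $b:M\to\R$ form a \textit{magnetic system} $(g,b)$. Its \textit{magnetic geodesics} are the solutions $\gamma:\R\to M$ of
\begin{equation}\label{e:ODE}
\nabla_{\dot\gamma}\dot\gamma=b(\gamma)\dot\gamma^\perp,
\end{equation}
where $\nabla$ denotes the Levi-Civita connection and $\perp$ the positive quarter turn. The speed $s=|\dot\gamma|$ of a solution is constant, and for $s>0$ its geodesic curvature is $b(\gamma)/s$. We are concerned with small $s$. In this regime a particle located in $\{b\neq0\}$ gyrates on a tiny loop, while the loop slowly drifts.

We write $\mu$ for the area form and $K$ for the Gaussian curvature. The Hamiltonian vector field of a function $f$ with respect to $\mu$ is $X_f=(\nabla f)^\perp$. Its flow is \textit{fully periodic} if the time-$\tau$ map is the identity for some $\tau>0$. Assuming $b\not\equiv0$, we define the \textit{drift function} $f:\{b\neq0\}\to\R$ and the \textit{drift order} $k$ by
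\begin{equation}\label{e:f}
(f,k):=\begin{cases}
\big(\tfrac12b^{-2},\,2\big)&\text{if $b$ is not constant,}\\[2pt]
\big(-\tfrac14b^{-4}K,\,4\big)&\text{if $b$ is constant.}
\end{cases}
\end{equation}

\begin{dfn}\label{d:res}
We say that $(g,b)$ is \textit{resonant at zero speed} in the following two cases:
\begin{enumerate}
\item $b$ and $K$ are both constant;
\item $M=S^2$, $b$ has no zeros, $f$ is not constant, and the flow of $X_f$ is fully periodic.
\end{enumerate}
\end{dfn}

\begin{rmk}
In \cite{AB22b} this notion is phrased in terms of $b^{-2}$ and $K$. The two definitions agree, because a non-zero constant factor in the Hamiltonian only rescales time.\qed
\end{rmk}

\subsection{The results}
Our purpose is to give a simple proof of the main theorem of \cite{AB22b}.

\begin{thm}[Asselle--Benedetti]\label{t:main}
Assume that $b\not\equiv0$ and that $(g,b)$ is not resonant at zero speed. Then $\{b\neq0\}$ contains an embedded circle $L$ with the following property. Given a neighborhood $U$ of $L$, one can find a neighborhood $U'\subset U$ of $L$ and $s_*>0$ such that, for every $s\in(0,s_*)$,
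\begin{enumerate}
\item $U$ contains infinitely many periodic magnetic geodesics of speed $s$, each freely homotopic to a multiple of $L$;
\item a magnetic geodesic $\gamma$ of speed $s$ with $\gamma(0)\in U'$ satisfies $\gamma(\R)\subset U$.
\end{enumerate}
\end{thm}

We keep the plan of \cite{AB22b}. One finds a level circle $L$ of $f$ at which the period of $X_f$ has non-zero derivative, obtains invariant curves of a return map on both sides of $L$ from Moser's theorem, and applies the Poincar\'e--Birkhoff theorem between them. Two steps carry most of the work in that proof, and we replace both.

The first is the Hamiltonian normal form, which is due to Castilho \cite{Cas01} for non-constant $b$ and to Asselle and Benedetti \cite{AB22a} for constant $b$. In \cite{AB22a} the twisted symplectic form is normalized by the homotopy method, solving order by order up to $s^4$. We describe the particle instead by its exact center of curvature $z$, its radius of curvature $\rho$, and the unit vector $u$ at $z$ that points to it. As for the evolute of a plane curve, one has the exact relation
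\[
\dot z=-\dot\rho\,u.
\]
Hence the drift can be read off from the Taylor expansion of the single function $\rho$, in both cases of \eqref{e:f}. No symplectic normalization is needed, since a return map inherits the preservation of flux from the flow in any coordinates.

The second is the existence of $L$. In \cite{AB22b} it comes from a study of maximal cylinders of orbits, in which the end of a cylinder of constant period is shown to be a disc by area and homotopy arguments, and the local theory of circle actions is then invoked. Here one singular $2\times2$ matrix shows that such an end is a non-degenerate extremum.

Several ideas in the proof come from earlier work. The drift along the level sets of $b$ or $K$ was established by Arnold \cite{Arn97}, and Lemma~\ref{l:evolute} is a version of his normal form for the vector field; what we contribute there is the derivation. Passing to a guiding center is a standard device in plasma physics \cite{Nor63}, and the evolute is classical, although we do not know of an earlier use of it for this problem. Area-preserving return maps for strong magnetic fields appear in Ginzburg's work \cite{Gin87}. Trapping by means of Moser's theorem goes back to \cite{Cas01}. Lemma~\ref{l:rest} is the usual necessary condition for periodic orbits to bifurcate from an equilibrium, compare \cite{MY82}, and the area bound \eqref{e:area} is taken from \cite{AB22b}. We include proofs of all these steps.

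We refer to \cite{AB22b} for supplementary results on the position of $L$ and on rotationally symmetric spheres, which are not treated here. The recent paper \cite{ABM26} surveys periodic orbits of low speed and finds a contractible one at every low speed in any dimension by variational methods.

\subsection*{Organization of the paper}
\begin{itemize}
\item Section~\ref{s:circles} produces the circle $L$.
\item Section~\ref{s:twist} states the two classical theorems that we use and combines them in Lemma~\ref{l:twist}.
\item Section~\ref{s:app} computes the motion of the center of curvature and concludes the proof of Theorem~\ref{t:main}.
\end{itemize}

\subsection*{Notation}
We put $\T=\R/\Z$ and $A_c=[-c,c]\times\T$. The symbol $O(s^m)$ stands for $s^m$ times a quantity that is smooth in all variables, including $s$ near $0$. Such a term remains $O(s^m)$ when it is differentiated in the variables other than $s$.

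\section{Non-resonant circles for autonomous flows on surfaces}\label{s:circles}

Let $N\subset M$ be open and let $f:N\to\R$ be any proper function. The flow $\Phi^t$ of $X_f$ preserves the compact level sets of $f$, so it is complete. A \textit{circle} of $f$ is the image $L$ of a non-constant periodic orbit.

Put $r=f-f(L)$. Near $L$ the level sets of $r$ are circles of $f$, and their minimal period $T(r)$ is smooth in $r$. Let $\varphi\in\T$ be the flow time from a fixed arc transverse to $L$, divided by $T(r)$. Then $(r,\varphi)$ are coordinates on an annulus around $L=\{r=0\}$, and
\begin{equation}\label{e:coord}
X_f=\nu(r)\,\p_\varphi,\qquad \nu:=1/T.
\end{equation}

\begin{dfn}[\cite{AB22b}]
The circle $L$ is \textit{non-resonant} if $\nu'(0)\neq0$.
\end{dfn}

\begin{lem}\label{l:rest}
Let $\tau>0$. Suppose that a zero $z\in N$ of $X_f$ is a limit of points $z_n$ with $X_f(z_n)\neq0$ and $\Phi^\tau(z_n)=z_n$. Then $z$ is a non-degenerate local extremum of $f$.
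\end{lem}

\begin{proof}
Fix a chart around the rest point $z$. For large $n$ it contains $\Phi^t(z_n)$ for all $t\in[0,\tau]$, and
\[
0=\Phi^\tau(z_n)-z_n=\int_0^\tau X_f\big(\Phi^t(z_n)\big)\,\diff t=\Big(\int_0^\tau D\Phi^t(z_n)\,\diff t\Big)X_f(z_n).
\]
The matrix in parentheses is therefore singular, and so is its limit $\int_0^\tau e^{tQ}\diff t$, where $Q=DX_f(z)$. The eigenvalues of this limit are the numbers $\int_0^\tau e^{t\zeta}\diff t$, with $\zeta$ an eigenvalue of $Q$, and such a number is positive when $\zeta$ is real. Thus $Q$ has a non-real eigenvalue $\zeta$. Since $Q$ is the Hessian of $f$ at $z$ followed by a rotation, the Hessian has determinant $\det Q=|\zeta|^2>0$.
\end{proof}

\begin{thm}\label{t:circle}
If $\diff f\not\equiv0$ and $f$ has no non-resonant circle, then $N=M=S^2$ and the flow of $X_f$ is fully periodic.
\end{thm}

\begin{proof}
The union $W$ of all circles of $f$ is open by \eqref{e:coord}. It is non-empty, because $f$ attains a regular value by Sard's theorem. By assumption the minimal period is locally constant on $W$, so it takes a single value $\tau$ on a given connected component $C$ of $W$. As $|\nabla f|=|X_f|$, the coarea formula gives
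\begin{equation}\label{e:area}
\mathrm{area}(M)\geq\mathrm{area}(C)=\int_{f(C)}\Big(\int_{C\cap\{f=c\}}\frac{\diff \ell}{|X_f|}\Big)\diff c\geq\tau\cdot\mathrm{length}\big(f(C)\big).
\end{equation}
Hence the interval $f(C)$ is bounded, and the closure $\overline C$ of $C$ in $N$ is compact. By continuity $\Phi^\tau=\id$ on $\overline C$.

Let $z\in\overline C\setminus C$. Then $\Phi^\tau(z)=z$, but $z\notin W$ because $C$ is closed in $W$. So $z$ is a zero of $X_f$, and it is a non-degenerate extremum by Lemma~\ref{l:rest}. By the Morse lemma, a punctured disc around $z$ is a union of circles of $f$. This punctured disc is connected and meets $C$, so it lies in $C$.

It follows that the compact set $\overline C$ is open, whence $\overline C=N=M$ and $\Phi^\tau=\id$ on $M$. Moreover $X_f$ has at least one zero, and all its zeros have index $+1$. The Poincar\'e--Hopf theorem yields $\chi(M)>0$, that is, $M=S^2$.
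\end{proof}

\section{The twist theorems: Invariant annuli and periodic points}\label{s:twist}

We use coordinates $(r,\varphi)$ on $\R\times\T$. By a \textit{graph} we mean a curve $\{r=h(\varphi)\}$ with $h:\T\to\R$ of class $C^1$. The following two results are quoted without proof. The first is the small twist version of Moser's theorem.

\begin{thm}[Moser {\cite[Theorems 1 and 3]{Mos62}}]\label{t:Moser}
Let $I$ be a compact interval and let $\nu:I\to\R$ be smooth with nowhere vanishing derivative. There are $\ell\in\N$ and $\delta>0$ such that the following holds for all $\epsilon\in(0,1]$. Let $P:I\times\T\to\R\times\T$ be a smooth embedding of the form
\[
P(r,\varphi)=\big(r,\ \varphi+\epsilon\nu(r)\big)+\epsilon R(r,\varphi),\qquad \|R\|_{C^\ell}<\delta,
\]
and suppose that every non-contractible embedded $C^1$-circle in $I\times\T$ meets its image. Then $P(\Gamma)=\Gamma$ for some graph $\Gamma\subset I\times\T$.
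\end{thm}

\begin{thm}[Poincar\'e--Birkhoff \cite{Bir13,BN77}]\label{t:PB}
Let $B$ be the closed annulus between two disjoint graphs, and let $P$ be a diffeomorphism of $B$ that preserves an area form and each boundary curve. If a lift of $P$ to the universal cover strictly increases $\varphi$ on one boundary line and strictly decreases it on the other, then this lift has a fixed point.
\end{thm}

We need them in the following combination.

\begin{lem}\label{l:twist}
Let $a>0$, $k\geq1$, and let $\nu:[-3a,3a]\to\R$ be smooth with nowhere vanishing derivative. For small $s>0$, let $P_s:A_{3a}\to A_{4a}$ be embeddings such that
\begin{equation}\label{e:twist}
P_s(r,\varphi)=\big(r,\ \varphi+\pi s^k\nu(r)\big)+O(s^{k+1}).
\end{equation}
Suppose that there are one-forms $\sigma_s$ on $A_{4a}$ such that $\diff\sigma_s$ is an area form and
\begin{equation}\label{e:flux}
\int_{P_s(\Gamma)}\sigma_s=\int_\Gamma\sigma_s\qquad\text{for every loop $\Gamma$ in $A_{3a}$.}
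\end{equation}
Then for every sufficiently small $s>0$ there is a closed annulus $B_s$ with $A_{2a}\subset B_s\subset A_{3a}$ and $P_s(B_s)=B_s$, which contains infinitely many periodic orbits of $P_s$.
\end{lem}

\begin{proof}
Applying \eqref{e:flux} to boundaries of small discs, we see that $P_s$ preserves $\diff\sigma_s$. If a non-contractible embedded circle were disjoint from its image, the two curves would bound an annulus, whose $\diff\sigma_s$-area would be zero by \eqref{e:flux} and Stokes' theorem. This is impossible. Hence, for small $s$, Theorem~\ref{t:Moser} applies with $\epsilon=\pi s^k$ and $R=O(s)$ to the intervals $[-3a,-2a]$ and $[2a,3a]$. It gives invariant graphs $\Gamma_-$ and $\Gamma_+$, respectively. Let $B_s$ be the closed annulus between them. Then $P_s(B_s)$ is a compact annulus with the same boundary, so $P_s(B_s)=B_s$.

Suppose that $\nu'>0$, the other case being symmetric, and let $\tilde P$ be the lift of $P_s$ given by \eqref{e:twist}. For small $s$ the increment of $\varphi$ under $\tilde P$ is less than $\epsilon\nu(-a)$ over $\Gamma_-$ and greater than $\epsilon\nu(a)$ over $\Gamma_+$. Let $p/q$, with $q\geq1$, be a rational number between these two values. By Theorem~\ref{t:PB}, the lift $\tilde P^q-(0,p)$ of $P_s^q|_{B_s}$ has a fixed point. Along the resulting periodic orbit of $P_s$, the mean increment of $\varphi$ is $p/q$. Different rationals therefore give different orbits.
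\end{proof}

\section{Applications to magnetic systems via the evolute}\label{s:app}

In the first two subsections we assume that $b>0$ on all of $M$, and $(f,k)$ is as in \eqref{e:f}. The general case is reduced to this one in Subsection~\ref{ss:proof}.

\subsection{The evolute}
Let $\pr:SM\to M$ be the unit tangent bundle, with points $w=(z,u)$. Let $G$ and $G^\perp$ be the horizontal lifts of $u$ and $u^\perp$, and let $V$ generate the rotation of the fibers. The flow $\psi^t$ of $G$ is the geodesic flow.

We lift a curve $\gamma$ of speed $s>0$ to $SM$ by means of its unit normal $n=-\dot\gamma^\perp/s$. Then \eqref{e:ODE} reads $\dot\gamma=sn^\perp$, $\nabla_{\dot\gamma}n=b(\gamma)n^\perp$. So the magnetic geodesics of speed $s$ correspond to the integral curves of
\[
F_s:=sG^\perp+bV.
\]

\begin{lem}\label{l:evolute}
There is a smooth family of diffeomorphisms $\Psi_s$ of $SM$, defined for $s$ near $0$ and with $\Psi_0=\id$, such that for $s>0$ the vector field $\Psi_s^*F_s$ is a positive multiple of
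\begin{equation}\label{e:Y}
Y_s=V+\big(s^kg(X_f,u)+O(s^{k+1})\big)G.
\end{equation}
\end{lem}

\begin{proof}
For $w=(z,u)$ put $c(t)=\exp_z(tu)$, and let $j$ solve the Jacobi equation $j''+K(c)j=0$ with $j(0)=0$ and $j'(0)=1$. The differential of the geodesic flow at $w$ satisfies
\begin{equation}\label{e:Jacobi}
\diff\psi^t(G)=G,\qquad \diff\psi^t(V)=j(t)G^\perp+j'(t)V.
\end{equation}
For small $|t|$ set $m=j/j'$. Thus $1/m(t)$ is the curvature at $c(t)$ of the geodesic circle with center $z$ and radius $t>0$. We define the radius of curvature $\rho=\rho_s(w)$ by
\begin{equation}\label{e:rho}
b\big(c(\rho)\big)\,m(\rho)=s.
\end{equation}
At $\rho=0$ the left-hand side vanishes and has derivative $b(z)>0$. By the implicit function theorem and the compactness of $SM$, equation \eqref{e:rho} has a solution $\rho=O(s)$, smooth in $(s,w)$. We set
\[
\Psi_s(w):=\psi^{\rho_s(w)}(w),\qquad Y_s:=V-\frac{V\rho}{1+G\rho}\,G.
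\]
Since $\Psi_0=\id$, the map $\Psi_s$ is a diffeomorphism for small $s$. The chain rule and \eqref{e:Jacobi} give
\[
\diff\Psi_s(G)=(1+G\rho)G,\qquad \diff\Psi_s(V)=j(\rho)G^\perp+j'(\rho)V+(V\rho)G.
\]
The multiples of $G$ cancel in $\diff\Psi_s(Y_s)$, and \eqref{e:rho} yields the exact identity
\[
\diff\Psi_s(Y_s)=j(\rho)G^\perp+j'(\rho)V=\frac{j'(\rho)}{b(c(\rho))}\,F_s.
\]
The factor in front of $F_s$ is positive for small $s$.

It remains to expand $V\rho$. Below, $b$, $K$ and their differentials are evaluated at $z$. From $m'=1+K(c)m^2$ and $m(0)=0$ we get
\[
m(t)=t+\tfrac13Kt^3+\tfrac14\diff K(u)t^4+O(t^5).
\]
If $b$ is not constant, we write \eqref{e:rho} as $b\rho+\diff b(u)\rho^2+O(\rho^3)=s$ and obtain
\[
\rho=\frac sb-\frac{s^2}{b^3}\,\diff b(u)+O(s^3).
\]
If $b$ is constant, \eqref{e:rho} says that $m(\rho)=s/b$, and we obtain
\[
\rho=\frac sb-\frac{s^3}{3b^3}K-\frac{s^4}{4b^4}\,\diff K(u)+O(s^5).
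\]
In both cases $\rho$ is the sum of a function of $(s,z)$ alone and of $s^k\diff f(u)+O(s^{k+1})$. Hence
\[
V\rho=s^k\diff f(u^\perp)+O(s^{k+1})=-s^kg(X_f,u)+O(s^{k+1}).
\]
Together with $G\rho=O(s)$, this proves \eqref{e:Y}.
\end{proof}

\subsection{The return map}
Let $L$ be a circle of $f$, and let $U=\{|r|<5a\}$ be an annulus around it with coordinates $(r,\varphi)$ as in \eqref{e:coord}. We regard $A_c$ as a subset of $U$ for $c<5a$. Let $\theta\in\R/2\pi\Z$ be the angle from $\p_r$ to $u$. This identifies $\pr^{-1}(U)$ with $U\times\R/2\pi\Z$ and $V$ with $\p_\theta$.

By \eqref{e:Y} we have $\diff\theta(Y_s)=1+O(s^k)$ over $A_{4a}$, so for small $s$ we may parametrize the orbits of $Y_s$ by $\theta$ there. As $\diff\pr(G)=u$, their foot points solve
\begin{equation}\label{e:drift}
\frac{\diff z}{\diff\theta}=s^kg(X_f,u)\,u+O(s^{k+1}).
\end{equation}
In particular, $z$ moves by $O(s^k)$ during one turn of $\theta$. Thus $P_s:z(0)\mapsto z(2\pi)$ is an embedding of $A_{3a}$ into $A_{4a}$ for small $s$. It is the first-return map of $Y_s$ to the section $\{\theta=0\}$.

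\begin{lem}\label{l:return}
The maps $P_s$ satisfy \eqref{e:twist}. For small $s>0$ they also satisfy \eqref{e:flux} for one-forms $\sigma_s$ on $A_{4a}$ such that $\diff\sigma_s$ is an area form.
\end{lem}

\begin{proof}
We work in the coordinates $(r,\varphi)$. Freezing $z$ at $z(0)$ on the right-hand side of \eqref{e:drift} causes an error $O(s^{2k})$, which is $O(s^{k+1})$. Since $\int_0^{2\pi}g(\xi,u)u\,\diff\theta=\pi\xi$ for every tangent vector $\xi$, integration gives
\[
P_s(z)=z+\pi s^kX_f(z)+O(s^{k+1}).
\]
By \eqref{e:coord}, this is \eqref{e:twist}.

Let $(\alpha,\lambda,\kappa)$ be the coframe dual to $(G,G^\perp,V)$. We have $\pr^*\mu=\alpha\wedge\lambda$ and the structure equation $\diff\lambda=\alpha\wedge\kappa$. Therefore $F_s$ lies in the kernel of
\[
s\,\diff\lambda-\pr^*(b\mu)=\alpha\wedge(s\kappa-b\lambda).
\]
Choose a primitive $\eta$ of $b\mu$ on the annulus $U$. For small $s$, the form $\hat\sigma_s:=\Psi_s^*(s\lambda-\pr^*\eta)$ is defined over $A_{4a}$, and $Y_s$ lies in the kernel of $\diff\hat\sigma_s$ by Lemma~\ref{l:evolute}. Let $\sigma_s$ be the restriction of $\hat\sigma_s$ to $\{\theta=0\}$. Then $\diff\sigma_s=-b\mu+O(s)$ is an area form. The orbits of $Y_s$ running from a loop $\Gamma$ to $P_s(\Gamma)$ sweep out a cylinder on which $\diff\hat\sigma_s$ vanishes, so \eqref{e:flux} follows from Stokes' theorem.
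\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:proof}
We now drop the assumption $b>0$. The drift function $f$ is proper on $N=\{b\neq0\}$. Moreover $\diff f\not\equiv0$, since otherwise $b^2$, hence $b$, and then also $K$ would be constant, which is case (1) of Definition~\ref{d:res}. Case (2) is excluded as well, so Theorem~\ref{t:circle} provides a non-resonant circle $L\subset N$ of $f$.

Reversing the orientation of $M$ and the sign of $b$ at the same time changes neither \eqref{e:ODE} nor $f$ nor the periods of its circles. So we may suppose that $b>0$ on $L$. It is enough to treat small neighborhoods $U$, and we take $U=\{|r|<5a\}$ with $b>0$ and $\nu'\neq0$ on $\overline U$. If $b$ is not constant, we modify it outside $U$ to make it positive on all of $M$. This affects neither $k$ nor $f|_U$ nor the magnetic geodesics contained in $U$.

Lemmas~\ref{l:return} and~\ref{l:twist} now give, for every small $s>0$, an annulus $B_s$ with $A_{2a}\subset B_s\subset A_{3a}$ and $P_s(B_s)=B_s$. An orbit of $Y_s$ through $B_s\times\{0\}$ returns to this set after each turn of $\theta$, both forward and backward in time. Its foot point therefore stays within distance $O(s^k)$ of $A_{3a}$. Since $\Psi_s$ moves foot points by $O(s)$, Lemma~\ref{l:evolute} shows that for small $s$
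\begin{equation}\label{e:trap}
\text{every orbit of $Y_s$ through $B_s\times\{0\}$ corresponds to a magnetic geodesic $\gamma$ with $\gamma(\R)\subset U$.}
\end{equation}

To prove (2), put $U'=\{|r|<a\}$ and let $\gamma$ be a magnetic geodesic of speed $s$ with $\gamma(0)\in U'$. The corresponding orbit of $Y_s$ starts over a point at distance $O(s)$ from $A_a$, and it reaches $\{\theta=0\}$ within one turn. For small $s$, uniformly in $\gamma$, it does so at a point of $A_{2a}\subset B_s$. Thus $\gamma(\R)\subset U$ by \eqref{e:trap}.

To prove (1), recall that $B_s$ contains infinitely many periodic orbits of $P_s$. Each is the full intersection of $\{\theta=0\}$ with a closed orbit of $Y_s$, so these closed orbits are pairwise distinct. By \eqref{e:trap} they yield infinitely many periodic magnetic geodesics of speed $s$ in $U$, no two of which differ by a shift of time. Each of them is freely homotopic to a multiple of $L$, because $U$ deformation retracts onto $L$.\qed

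\end{document}
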